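\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Proof}{\noindent\textbf{Proof}\ }
\newcommand{\QED}{\hfill$\square$\medskip}
\begin{document}
\title{Classification and general solution of $N$-reductions\\
of the heavenly equation hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reductions of the second heavenly equation hierarchy in which one Lax-Sato
function depends on $N$ functions of times are classified locally and
integrated. They correspond one-to-one to monic polynomials of degree $N$ in
the spectral parameter whose coefficients are arbitrary functions of one
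variable. It is proved that each of them is equivalent to a symmetry
constraint, which was known for the rational reduction. The general
nondegenerate solution is obtained as a critical value of an explicit function.
Solutions with rational $S^1_y/S^1_x$ are also described; they form a strictly
larger class.
\end{abstract}

\section{Introduction}
Self-dual vacuum metrics are governed by the second heavenly equation of
Pleba\'nski \cite{Plebanski}. It is integrable by twistor methods
\cite{Penrose} and belongs to an infinite hierarchy \cite{Takasaki,DM1}.
Classes of its solutions come from hydrodynamic reductions \cite{FP}, solvable
Riemann problems \cite{MS} and hyper-Lagrangian foliations \cite{DMoy}.

Bogdanov and Konopelchenko \cite{BK} introduced general $N$-reductions of the
hierarchy, for which the negative part of one Lax-Sato function depends on the
times through $N$ functions. They derived the reduced nonlinear systems, gave
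the rational and logarithmic examples, and proved that the rational reduction
is a symmetry constraint. In the rational case there is a global twistor
function, so the solutions are given by the generalized Legendre transform of
Lindstr\"om and Ro\v{c}ek \cite{LR,IR,Biel}, which Dunajski and Mason
\cite{DM2} connected with the hierarchy. To our knowledge, the other
$N$-reductions have not been classified, integrated or related to symmetries.

Here we solve these three problems. Every regular $N$-reduction has the form
$$
S^1=\int_0^{p}\frac{ds}{z^N+a_1(s)z^{N-1}+\dots+a_N(s)},
$$
where $p$ is a wave function without negative powers of $z$
(Proposition \ref{class}). It is equivalent to a symmetry constraint
(Proposition \ref{constr}), and its nondegenerate solutions are found from $N$
finite equations (Proposition \ref{legendre}). The rational reduction is the
case of constant $a_i$. We also find all solutions for which $S^1_y/S^1_x$ is
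rational of constant degree (Proposition \ref{rank}). This property is stated
in \cite{BK} to characterize $N$-reductions, but it turns out to be weaker.
The results are local. They are proved for formal power series in the times,
and points where the relevant ranks drop are not considered.

\section{Heavenly equation hierarchy}
Let $\bt=(\bt^1,\bt^2)$, $\bt^a=(t^a_0,t^a_1,\dots)$, be the times, and let
$K=\C((z^{-1}))$. We use the rings $\cO=\C[[\bt]]$ and $\cA=K[[\bt]]$ of
arbitrary sums of monomials in the times. For $\chi\in\cA$ we write
$$
\chi=\chi_++\chi_-,\qquad \chi_-=\sum_{k\geqslant1}\chi_kz^{-k},\qquad
\Res\chi=\chi_1,
$$
where $\chi_+\in\cA_+=\C[z][[\bt]]$. Elements of $\cA_+$ are called
\emph{plus}, and elements of $\cO[z]$ are called polynomials. The value at the
origin $\bt=0$ is denoted by $\chi^\circ\in K$. If $\chi^\circ=0$, then $\chi$
can be substituted for $s$ in any series from $K[[s]]$. A plus series with
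$\chi^\circ=1$ has a plus inverse. A vector field is a finite combination of
partial derivatives with coefficients in $\cO$.

A solution of the hierarchy is a pair $S^1,S^2\in\cA$ such that
\be
S^a_+=\sum_{n\geqslant0}t^a_nz^n,\qquad a=1,2,
\label{plus}
\ee
and all components of the form $\Omega=dS^1\wedge dS^2$ are plus. Subtracting
functions of $z$ alone, we assume $(S^a)^\circ=0$. The Taylor series of a
holomorphic solution at any point takes this form after a shift of the times.
We put $x=t^1_0$, $y=t^2_0$, $\partial^a_n=\partial/\partial t^a_n$ and
$\{f,g\}=f_xg_y-f_yg_x$.

\subsection*{Function $\Theta$ and wave functions}
We need the following known facts (\cite{Takasaki}; \cite{BK}, Propositions 1
and 2). For every solution $\{S^1,S^2\}=1$, and there is $\Theta\in\cO$ with
\be
S^1_{n+1}=-\partial^2_n\Theta,\qquad S^2_{n+1}=\partial^1_n\Theta .
\label{theta}
\ee
Both $S^1$ and $S^2$ satisfy the Lax-Sato equations
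$$
\partial^1_n\chi=-\{(z^nS^2)_+,\chi\},\qquad
\partial^2_n\chi=\{(z^nS^1)_+,\chi\}.
$$
Any solution $\chi\in\cA$ of these linear equations is called a wave function.
A function of $z$ and of wave functions is again a wave function. The equations
with $n=0$ are identities, and $(z^{n+1}S^a)_+=z(z^nS^a)_++S^a_{n+1}$. So an
equivalent system is
\be
z\,\partial^a_n\chi=\partial^a_{n+1}\chi+\{\partial^a_n\Theta,\chi\},
\qquad a=1,2,\quad n\geqslant0 .
\label{wave}
\ee
Its negative part for $\chi=S^1,S^2$ is the hierarchy in terms of $\Theta$
\cite{DM1},
\be
\partial^a_n\partial^b_{m+1}\Theta-\partial^a_{n+1}\partial^b_m\Theta
=\{\partial^a_n\Theta,\partial^b_m\Theta\}.
\label{hier}
\ee
With $t=t^1_1$, $\tilde t=t^2_1$, the first member is the heavenly equation
\be
\Theta_{ty}-\Theta_{\tilde tx}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2=0 .
\label{heav}
\ee

Let $\cM$ be the $\cO$-module of all series $VS^1$, where $V$ is a vector
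field. By (\ref{wave}), $z\cM\subset\cM$, and induction on $n$ gives
\be
\cM=\cO[z]\,S^1_x+\cO[z]\,S^1_y .
\label{module}
\ee

\subsection*{Three lemmas on formal series}
In this subsection the times may be replaced by any finite or countable set of
variables, and $\partial$ stands for any partial derivative. The first lemma is
a version of the Weierstrass division and preparation theorems.

\begin{lemma}
Let $\rho$ be plus and let $\rho^\circ$ be monic of degree $N$. Then every plus
series can be written as $b\rho+r$, where $b$ is plus and $r$ is a polynomial
of degree less than $N$. Moreover, $\rho=e\tilde\rho$, where $e$ is plus,
$e^\circ=1$, and $\tilde\rho$ is a monic polynomial of degree $N$.
\label{division}
\end{lemma}
\Proof
The coefficients of $b$ and $r$ at each monomial in the variables are found
from those at its proper divisors by division by $\rho^\circ$ in $\C[z]$. For
$z^N=b\rho+r$ we have $b^\circ=1$, and we take $\tilde\rho=z^N-r$, $e=1/b$.
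\QED

\begin{lemma}
Let $\rho$ be as in Lemma \ref{division}. Suppose that $\chi^\circ=0$, that
$\rho\,d\chi$ is plus, and that the series $(\partial\chi_-)^\circ$ span a
space of dimension $N$ over $\C$. Then $d\chi_1,\dots,d\chi_N$ are independent
at the origin, and $\chi_-$ is a series in $z^{-1},\chi_1,\dots,\chi_N$ only.
\label{finite}
\end{lemma}
\Proof
By Lemma \ref{division} we may assume that $\rho$ is a monic polynomial, and
then $V\chi_-=r/\rho$, $\deg r<N$, for every vector field $V$. Such a fraction
vanishes if it is $O(z^{-N-1})$, and the same holds for its value at the
origin. The assumption on the dimension therefore gives the independence of
$d\chi_1,\dots,d\chi_N$. Take $\chi_1,\dots,\chi_N$ as variables in place of
$N$ suitable old ones. The derivative of $\chi_-$ in any remaining variable is
$O(z^{-N-1})$, hence zero.
\QED

The restriction of $\chi$ to the integral curve of a vector field $V$ through
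the origin is
$$
\chi|_V=\sum_{k\geqslant0}(V^k\chi)^\circ\frac{s^k}{k!}\in K[[s]].
$$
Restriction commutes with products, substitutions and the projectors, and it
turns $V$ into $\partial_s$.

\begin{lemma}
If $\partial\chi\in\cA_++\cA_+V\chi$ for every $\partial$ and $\chi|_V$ is
plus, then $\chi$ is plus.
\label{curve}
\end{lemma}
\Proof
Let $E$ be the $\cA_+$-module generated by $1$ and $V^k\chi$, $k\geqslant0$. It
is invariant under $V$. For every vector field $X$ we have $X\chi\in E$, and
the identity
$$
XV^{k+1}\chi=V(XV^k\chi)+[X,V]V^k\chi
$$
shows by induction that $XV^k\chi\in E$. So $E$ is invariant under all
$\partial$ and contains the derivatives of $\chi$ of all orders. Since
$\chi|_V$ is plus, the values of elements of $E$ at the origin lie in $\C[z]$.
Hence so do all Taylor coefficients of $\chi$.
\QED

\section{Reductions}
\subsection*{Classification of $N$-reductions}
Following \cite{BK}, we call a solution an $N$-reduction, $N\geqslant1$, if
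\be
S^1_-=F(z,f_1(\bt),\dots,f_N(\bt)),
\label{Nred}
\ee
where $F\in z^{-1}\C[[z^{-1},f]]$, $f_i\in\cO$, $f_i^\circ=0$. It is
\emph{regular} if the forms $df_i$ are independent at the origin and the series
$F_{f_i}(z,0)$ are independent over $\C$. This means that the map
$\bt\mapsto S^1_-$ has constant rank $N$, which for a holomorphic solution is
true at a generic point once $N$ is made minimal. We do not assume that Riemann
invariants exist or that any poles are simple.

For arbitrary $a_1,\dots,a_N\in\C[[s]]$ we put
\be
R(z,s)=z^N+a_1(s)z^{N-1}+\dots+a_N(s),\qquad
h_R(z,s)=\int_0^s\frac{ds'}{R(z,s')} .
\label{R}
\ee
The series $h_R$ is invertible under composition in $K[[s]]$.

\begin{lemma}
There is a series $F_R(z,v)=v_1z^{-1}+\dots+v_Nz^{-N}+O(z^{-N-1})$ with the
following property. For any set of variables and any $\chi$ with
$\chi^\circ=0$, the relation
$$
\chi_-=F_R(z,\chi_1,\dots,\chi_N)
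$$
holds if and only if $\chi=h_R(z,\psi)$ with $\psi$ plus, $\psi^\circ=0$. Up to
an invertible change of parameters $v=v(\phi)$,
\be
F_R=\bigl(h_R(z,\phi_1+\phi_2z+\dots+\phi_Nz^{N-1})\bigr)_- .
\label{FR}
\ee
Moreover, $F_R(z,0,\dots,0,s)=h_R(z,s)$.
\label{normal}
\end{lemma}
\Proof
Given a plus series $\psi$, adjoin variables $\phi_1,\dots,\phi_N$ and put
$\tilde\psi=\psi+\sum_k\phi_kz^{k-1}$, $\tilde\chi=h_R(z,\tilde\psi)$. Then
$R(z,\tilde\psi)\,d\tilde\chi=d\tilde\psi$ is plus. The series
$(\partial\tilde\chi_-)^\circ$ are proper fractions with denominator $R(z,0)$,
and the derivatives in $\phi_k$ give the basis $z^{k-1}/R(z,0)$ of such
fractions. By Lemma \ref{finite},
$\tilde\chi_-=U(z,\tilde\chi_1,\dots,\tilde\chi_N)$. When the original
variables vanish, the map $\phi\mapsto(\tilde\chi_1,\dots,\tilde\chi_N)$ is
invertible. So $U$ is given by (\ref{FR}) and does not depend on $\psi$. We
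denote it by $F_R$ and put $\phi=0$ to obtain sufficiency. The choice $\psi=s$
gives the last assertion.

Conversely, let $\chi_-=F_R(z,\chi_1,\dots,\chi_N)$. The linear map
$b\mapsto(z^Nb/R(z,0))_+$ preserves the leading term of $b\in\C[z]$, so it is
bijective. Hence the equation $(z^Nh_R(z,\psi))_+=(z^N\chi)_+$ can be solved
for a plus series $\psi$, $\psi^\circ=0$, monomial by monomial. The series
$h_R(z,\psi)$ and $\chi$ have the same plus part and the same first $N$
negative coefficients. By sufficiency they have the same negative part.
\QED

\begin{theorem}
For a solution of the hierarchy the following conditions are equivalent:

1) it is a regular $N$-reduction;

2) there is a monic polynomial $\rho$ of degree $N$ such that $\rho S^1_x$ and
$\rho S^1_y$ are polynomials, and these three polynomials have no common root
at $\bt=0$;

3) the forms $dS^1_1,\dots,dS^1_N$ are independent at the origin, and
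$S^1=h_R(z,p)$ for some $R$ of the form (\ref{R}) and some plus wave function
$p$, $p^\circ=0$.

\noindent The polynomial $R$ is unique, and $S^1_-=F_R(z,S^1_1,\dots,S^1_N)$.
\label{class}
\end{theorem}
\Proof
$1\Rightarrow2$. As the $df_i$ are independent, the negative parts of elements
of $\cM$ form the $\cO$-module generated by $F_{f_1},\dots,F_{f_N}$. Since
$z\cM\subset\cM$, this module is invariant under the operator
$T\chi=(z\chi)_-$, that is, $TF_{f_i}=\sum_jT_{ij}F_{f_j}$. Taking the $f_i$ as
a part of the variables and setting the others to zero, we may assume that
$T_{ij}\in\C[[f]]$. Let $\rho(z,f)$ be the characteristic polynomial of this
matrix. The Cayley-Hamilton theorem gives $(\rho F_{f_i})_-=0$, so
\be
F_{f_i}=\frac{P_i(z,f)}{\rho(z,f)},\qquad \deg P_i<N .
\label{frac}
\ee
Thus $\rho S^1_x$ and $\rho S^1_y$ are polynomials. If there were a common root
at the origin, then by (\ref{module}) all $(\partial S^1_-)^\circ$ would be
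proper fractions with one denominator of degree $N-1$. This is impossible,
because they span a space of dimension $N$.

$1\Rightarrow3$. Independence follows from (\ref{frac}) and Lemma \ref{finite}.
By regularity, the $P_i$ form a basis over $\C[[f]]$ of the polynomials of
degree less than $N$. So there is a vector field
$V=\sum_ic_i(f)\partial/\partial f_i$ with $VF=1/\rho$. Now regard $\bt^1$ and
$f$ as independent variables, and put $\Psi=S^1_++F(z,f)$. By (\ref{frac}) the
form $\rho\,d\Psi$ is plus, that is, $\partial\Psi\in\cA_+V\Psi$. Let
$R=\rho|_V$. Then $\Psi|_V=h_R$. Define $\pi$, $\pi^\circ=0$, by
\be
S^1_++F(z,f)=h_R(z,\pi(z,\bt^1,f)).
\label{pi}
\ee
The form $d\pi$ is proportional to $d\Psi$, so $\partial\pi\in\cA_+V\pi$, and
$\pi|_V=s$. By Lemma \ref{curve}, $\pi$ is plus. The substitution $f=f(\bt)$
gives the required plus series $p$. It is a function of $z$ and $S^1$, hence a
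wave function.

$2\Rightarrow1$. By (\ref{module}), $\rho\,dS^1$ is plus. Since there is no
common root, the series $(\partial S^1_-)^\circ$ span $(\C[z]/\rho^\circ)_-$,
which has dimension $N$. Lemma \ref{finite} gives (\ref{Nred}) with
$f_i=S^1_i$, and this representation is regular.

$3\Rightarrow1$. Lemma \ref{normal} gives $S^1_-=F_R(z,S^1_1,\dots,S^1_N)$,
which is a regular representation. The arguments are independent, so the
solution determines $F_R$. Hence it determines $h_R=F_R(z,0,\dots,0,s)$ and
$R$.
\QED

Every $R$ occurs, as the next subsection shows. Note that the transpose of $T$
takes $dF_k$ to $dF_{k+1}$, where $F=\sum_kF_kz^{-k}$. Such chains are familiar
in the theory of gl-regular Nijenhuis operators \cite{BKM}, and they describe
the reductions of Pavlov's hydrodynamic chain \cite{ALPG}. Formula (\ref{FR})
gives the chain in closed form.

\subsection*{Solutions of finite rank}
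We say that a solution has \emph{rank} $M\geqslant0$ if
\be
\frac{S^1_y}{S^1_x}=\frac PQ,
\label{ratio}
\ee
where $P,Q$ are polynomials, $Q$ is monic of degree $M$, and $P^\circ,Q^\circ$
are coprime. By Proposition \ref{class}, a holomorphic $N$-reduction has some
rank $M\leqslant N$ at a generic point. We call a regular $N$-reduction
\emph{nondegenerate} if it has rank $N$; this is the case treated in \cite{BK}.

By \emph{data of rank} $M$ we mean two series $h,g\in K[[s]]$ which vanish at
$s=0$ and satisfy $z^Mh=s+O(z^{-1})$, $g=O(z^{-1})$ and
\be
\det\bigl(\Res z^{i+j}g_s(z,0)\bigr)_{i,j=0}^{M-1}\neq0 .
\label{hankel}
\ee
They define a triangular Riemann-Hilbert problem of the kind used in
\cite{IR,DM2}, where $h$ is linear in $s$.

\begin{theorem}
For any data of rank $M$ there are unique plus series $p,q$, vanishing at the
origin, such that
\be
S^1=h(z,p),\qquad S^2=\frac{q+g(z,p)}{h_s(z,p)}
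\label{RH}
\ee
satisfy (\ref{plus}). This gives a bijection between data of rank $M$ and
solutions of rank $M$. The solution is a regular $N$-reduction if and only if
$h_s=B/C$, where $B,C\in\C[[s]][z]$ are coprime at $s=0$ and $C$ is monic of
degree $N$.
\label{rank}
\end{theorem}
\Proof
\emph{From data to solutions.} Put $w_0=h_s(z,0)$, $g_0=g_s(z,0)$. The linear
part of the map $(p,q)\mapsto(S^1_+,S^2_+)$ is the operator
$$
\Lambda(a,b)=\Bigl((w_0a)_+,\ \bigl((b+g_0a)/w_0\bigr)_+\Bigr)
$$
on $\C[z]^2$. Consider the equation $\Lambda(a,b)=(\alpha,\beta)$. Its first
component is solvable and determines $a$ up to a polynomial of degree less than
$M$. The second says that $b+g_0a-w_0\beta=O(z^{-M-1})$. It determines $b$ and
imposes the conditions
$$
\Res z^ig_0a=\Res z^iw_0\beta,\qquad 0\leqslant i<M,
$$
whose right-hand sides take arbitrary values as $\beta$ varies. So $\Lambda$ is
bijective if (\ref{hankel}) holds, and it is not surjective otherwise. Under
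(\ref{hankel}), $p$ and $q$ are therefore found uniquely, monomial by monomial.
By (\ref{RH}), $\Omega=dp\wedge dq$ is plus, and we have a solution.

Since $\{p,q\}=\{S^1,S^2\}=1$, the polynomials $p_x^\circ$ and $p_y^\circ$ are
coprime. Also $p_x^\circ=(S^1_x)^\circ/w_0$ is monic of degree $M$. Write
$p_x=eQ$ by Lemma \ref{division}. The series $P=p_y/e=QS^1_y/S^1_x$ is plus and
is $O(z^{M-1})$, so it is a polynomial. Thus the rank is $M$.

\emph{From solutions to data.} Let (\ref{ratio}) hold. The resultant of $Q$ and
$P$ is invertible in $\cO$, so they generate the unit ideal of $\cO[z]$. Then
(\ref{module}) becomes
$$
\cM=\cO[z]\,w,\qquad w=S^1_x/Q=z^{-M}(1+O(z^{-1})).
$$
Choose a vector field $V$ with $VS^1=w$ and put $h=S^1|_V$, so that $h_s=w|_V$.
Define $p$ by $S^1=h(z,p)$. Then $\partial p\in\cO[z]\,Vp$ and $p|_V=s$, so $p$
is plus by Lemma \ref{curve}. Next put
$$
\eta=h_s(z,p)S^2,\qquad g=(\eta|_V)_-,\qquad q=\eta-g(z,p).
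$$
Then (\ref{RH}) holds, $q|_V$ is plus, and $dp\wedge dq=\Omega$. The last
relation gives
$$
Vp\cdot\partial q=\partial p\cdot Vq+\Omega(V,\partial).
$$
As $(Vp)^\circ=1$, the series $Vp$ has a plus inverse, and $q$ is plus by Lemma
\ref{curve}. The terms of (\ref{RH}) linear in the times show that the image of
$\Lambda$ contains all $(z^n,0)$ and $(0,z^n)$. This proves (\ref{hankel}).

\emph{Uniqueness of the data.} Let $\tilde h,\tilde g,\tilde p,\tilde q$ give
the same solution. Then $h(z,s)=\tilde h(z,\tilde p|_V)$. Both $z^Mh$ and
$z^M\tilde h$ are $s+O(z^{-1})$, so $\tilde p|_V=s+O(z^{-1})$. Being plus, it
equals $s$. Hence $\tilde h=h$, $\tilde p=p$ and $\tilde g=(\eta|_V)_-=g$.

\emph{The last assertion.} Condition 2 of Proposition \ref{class} implies that
$\rho w$ is a polynomial coprime to $\rho$ at the origin. So we can take
$B=(\rho w)|_V$, $C=\rho|_V$. Conversely, if $h_s=B/C$, then
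$C(z,p)\,dS^1=B(z,p)\,dp$ is plus. The series $(\partial S^1_-)^\circ$ span
$(\C[z]w_0)_-$, which has dimension $N$, and Lemma \ref{finite} applies.
\QED

Thus rationality of $S^1_y/S^1_x$ does not imply (\ref{Nred}), contrary to
Proposition 3 of \cite{BK}. For example, the data $h=sz^{-1}e^{1/z}$, $g=s/z$
give a solution which is linear in the times and has
$$
S^1=e^{1/z}(x+y/z),\qquad S^2=e^{-1/z}y
$$
when the higher times vanish. Here $S^1_y/S^1_x=1/z$. But at every point the
derivatives of $S^1_-$ span $(\C[z]z^{-1}e^{1/z})_-$, which is
infinite-dimensional because $e^{1/z}$ is not rational. So (\ref{Nred}) fails
for all $N$. The argument by characteristics in \cite{BK} involves only the
times $\bt^2$, and it leaves room for an explicit dependence of $F$ on $\bt^1$.
Proposition \ref{rank} integrates this larger class, and condition 2 of
Proposition \ref{class} is the criterion for (\ref{Nred}) itself.

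\subsection*{General solution of the reduced hierarchy}
For a nondegenerate $N$-reduction the problem (\ref{RH}) comes down to $N$
finite equations.

\begin{theorem}
Let $F(z,f)$ be $F_R$ up to an invertible change of parameters fixing the
origin. For $G(z,\xi)\in\xi^2K[[\xi]]$ put
\be
W(\bt,f)=\Res\Bigl(G\bigl(z,S^1_++F(z,f)\bigr)-S^2_+F(z,f)\Bigr),
\label{W}
\ee
and suppose that $\det(W_{f_if_j})\neq0$ at the origin. Define $f(\bt)$,
$f^\circ=0$, and $\Theta$ by
\be
W_{f_1}=\dots=W_{f_N}=0,\qquad \Theta=W(\bt,f(\bt)).
\label{crit}
\ee
Then $\Theta$ defines a nondegenerate $N$-reduction with $S^1_-=F(z,f(\bt))$.
Every nondegenerate $N$-reduction is obtained in this way.
\label{legendre}
\end{theorem}
\Proof
By Lemma \ref{normal}, relation (\ref{pi}) holds with $\pi$ plus. Hence
$R(z,\pi)F_{f_i}=\pi_{f_i}$ is plus, and the values $\pi_{f_i}^\circ$ form a
basis of the polynomials in $\C[z]$ of degree less than $N$. Put
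$$
h=h_R,\qquad g=\bigl(\partial_s[G(z,h(z,s))]\bigr)_- .
$$
At the origin
$$
W_{f_if_j}=\Res\frac{G_{\xi\xi}(z,0)\,\pi_{f_i}^\circ\pi_{f_j}^\circ}{R(z,0)^2}
=\Res g_s(z,0)\,\pi_{f_i}^\circ\pi_{f_j}^\circ ,
$$
so the condition on the Hessian is equivalent to (\ref{hankel}) with $M=N$.

Consider the solution with data $h,g$. By Proposition \ref{rank} it is a
nondegenerate $N$-reduction. By Lemma \ref{normal}, $S^1_-=F(z,f(\bt))$ for
some $f(\bt)$, and then $p=\pi(z,\bt^1,f(\bt))$. The second formula (\ref{RH})
becomes
$$
S^2=G_\xi(z,S^1)+R(z,p)\,\tilde q,
$$
where $\tilde q$ is plus. Therefore at $f=f(\bt)$
$$
W_{f_i}=\Res\,(G_\xi-S^2_+)F_{f_i}
=\Res S^2_-F_{f_i}-\Res\tilde q\,\pi_{f_i}=0,
$$
because the first product is $O(z^{-2})$ and the second is plus. At the same
point
$$
\frac{\partial W}{\partial t^1_n}=\Res z^nG_\xi=S^2_{n+1},\qquad
\frac{\partial W}{\partial t^2_n}=-\Res z^nF=-S^1_{n+1}.
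$$
By (\ref{theta}), the critical value of $W$ is the function $\Theta$ of this
solution.

Conversely, take a nondegenerate $N$-reduction and its data $h,g$. In
$h_s=B/C$ we have $\deg C=N=M$, so $B=1$ and $h=h_R$ with $R=C$. It remains to
define $G$ by
\be
G(z,h_R(z,s))=\int_0^sg(z,s')\,ds' ,
\label{G}
\ee
which reproduces the given $g$.
\QED

Thus the reduced hierarchy is linearized: $\Theta$ is a Legendre transform of a
function that depends linearly on $G$. If $R$ and $g$ converge as series in $s$
and $z^{-1}$, then (\ref{FR}) is a Cauchy integral. In this case (\ref{FR}) and
$G$ from (\ref{G}) are holomorphic near a large circle in the $z$-plane for
small $\phi$ and $\xi$, and the residue (\ref{W}) is an integral over that
circle. By the implicit function theorem, $\Theta$ is then holomorphic in any
finite set of times, the others being zero.

\subsection*{Reductions with simple poles}
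\begin{theorem}
Up to a change of parameters, the series $F_R$ for which $R(z,0)$ has simple
roots are exactly the series
\be
F(z,\sigma)=\sum_{i=1}^N\int_0^{\sigma_i}\frac{ds}{z-\zeta_i(s)},
\label{simple}
\ee
where $\zeta_i\in\C[[s]]$ are arbitrary and the numbers $\zeta_i(0)$ are
distinct.
\label{simplepoles}
\end{theorem}
\Proof
The series (\ref{simple}) has independent derivatives and satisfies
(\ref{frac}) with $\rho=\prod_i(z-\zeta_i(\sigma_i))$. Nothing else was used to
derive (\ref{pi}). So by Lemma \ref{normal} it is a reparametrization of some
$F_R$ with $R(z,0)=\rho^\circ$.

Conversely, if the roots are simple, then
$1/R=\sum_i\kappa_i'(s)/(z-\zeta_i(\kappa_i(s)))$ for some series $\zeta_i$ and
$\kappa_i$ with $\kappa_i(0)=0$, $\kappa_i'(0)\neq0$. Hence
$h_R(z,\psi)=\sum_ih_{z-\zeta_i}(z,\kappa_i(\psi))$. For $N=1$ Lemma
\ref{normal} gives $F_{z-\zeta_i}=h_{z-\zeta_i}$. Applying it to each term, we
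bring (\ref{FR}) to the form (\ref{simple}) with $\sigma=\sigma(\phi)$. This
change is invertible, since the derivatives of (\ref{FR}) in $\phi$ are
independent.
\QED

The same sums occur in the diagonal reductions of the universal hierarchy,
found by Pavlov \cite{Pavlov} and by Mart\'{\i}nez Alonso and Shabat
\cite{MAS}. For (\ref{simple}), equations (\ref{crit}) read
\be
\sum_{n\geqslant0}t^2_n\,\zeta_i(\sigma_i)^n
=\Res\frac{G_\xi(z,S^1_++F(z,\sigma))}{z-\zeta_i(\sigma_i)},
\qquad i=1,\dots,N.
\label{hod}
\ee

\subsection*{Rational and logarithmic reductions}
For constant $\zeta_i=z_i$ we get $F=\sum_i\sigma_i/(z-z_i)$, and Proposition
\ref{legendre} is the known generalized Legendre transform \cite{LR,IR,DM2}.
For $\zeta_i(s)=z_i+s/c_i$ and $u_i=\zeta_i(\sigma_i)$ we get
$$
F=-\sum_{i=1}^Nc_i\ln\frac{z-u_i}{z-z_i}.
$$
Up to a function of $z$, this is the logarithmic reduction of \cite{BK}, and
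(\ref{hod}) is its general nondegenerate solution.

For example, take $F=-\ln(1-u/z)$ and $G=z\xi^2/2+\xi^3/3$, and keep only the
times $x,y,t,\tilde t$. Then
$$
W=(x^2-y)u+\tfrac12\bigl((1+x)(1+2t)-\tilde t\,\bigr)u^2+\tfrac13t(1+t)u^3 .
$$
The result can be checked directly. For the critical value of $W$ in $u$, the
left-hand side of (\ref{heav}) equals $(W_{tu}-uW_{xu}-W_{xx})/W_{uu}$, and the
numerator vanishes identically.

\subsection*{(1+1)-dimensional reductions}
Let $S^1_-$ be of the form (\ref{simple}), and let
$S^2_-=\sum_j\int_0^{\tau_j}ds/(z-\omega_j(s))$ be another such sum. Assume
that all the numbers $\zeta_i(0)$, $\omega_j(0)$ are distinct, and that the
forms $d\sigma_i$, $d\tau_j$ do not vanish at the origin. Then the components
of $\Omega$ are rational in $z$ with simple poles. The residues are
$d\sigma_i\wedge d[S^2(\zeta_i(\sigma_i))]$ and
$d[S^1(\omega_j(\tau_j))]\wedge d\tau_j$. So the hierarchy is equivalent to the
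finite equations
$$
S^2\bigl(\zeta_i(\sigma_i)\bigr)=\alpha_i(\sigma_i),\qquad
S^1\bigl(\omega_j(\tau_j)\bigr)=\beta_j(\tau_j)
$$
with some functions $\alpha_i,\beta_j$ of one variable. For linear $\zeta_i$
and $\omega_j$ this integrates the (1+1)-dimensional logarithmic system of
\cite{BK}.

\section{Symmetry constraints}
We now show that the connection with symmetry constraints, established in
\cite{BK} for the rational reduction, holds for all the reductions found above.
A symmetry is a solution $\delta\Theta$ of the linearization of (\ref{hier}).
We continue to reduce $S^1$. To pass to the conventions of \cite{BK}, Section
4, exchange the upper indices $1$, $2$ and change the sign of $\Theta$.

By (\ref{wave}), the negative coefficients of a wave function satisfy the
recursion (cf.\ \cite{DM1})
\be
\partial^a_n\chi_{k+1}=\partial^a_{n+1}\chi_k+\{\partial^a_n\Theta,\chi_k\},
\qquad k\geqslant1 .
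\label{rec}
\ee

\begin{lemma}
Let $\chi_1,\chi_2,\ldots\in\cO$ satisfy (\ref{rec}) and vanish at the origin.
Then $\chi_1$ is a symmetry, and it determines all $\chi_k$.
\label{sym}
\end{lemma}
\Proof
The equality $\partial^a_n\partial^b_m\chi_2=\partial^b_m\partial^a_n\chi_2$
gives
$$
\partial^a_n\partial^b_{m+1}\chi_1-\partial^a_{n+1}\partial^b_m\chi_1
=\{\partial^a_n\chi_1,\partial^b_m\Theta\}
+\{\partial^a_n\Theta,\partial^b_m\chi_1\},
$$
which is the linearization of (\ref{hier}). The second assertion holds because
(\ref{rec}) expresses $d\chi_{k+1}$ through $\chi_k$.
\QED

Every solution has many plus wave functions. Indeed, since $\{S^1,S^2\}=1$, any
$\psi_0\in\C[z][[x,y]]$ is a series over $K$ in the restrictions of $S^1,S^2$
to the $(x,y)$-plane. The same series in $S^1,S^2$ is a wave function $\psi$.
It is plus, because (\ref{wave}) expresses its Taylor coefficients through
those of $\psi_0$ polynomially in $z$. If $\psi^\circ=0$, then by Lemma
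\ref{sym}
$$
\delta\Theta=\Res h_R(z,\psi)
$$
is a symmetry of the unreduced hierarchy. A symmetry constraint equates it, up
to sign, to a translation in one of the times.

\begin{theorem}
Let $R$ be of the form (\ref{R}) and let $n\geqslant0$. A solution satisfies
the constraint
\be
\partial^2_n\Theta=-\Res\int_0^{\psi}\frac{ds}{R(z,s)}
\label{constraint}
\ee
with some plus wave function $\psi$, $\psi^\circ=0$, if and only if
\be
S^1_-=\sum_{j=1}^{n}S^1_jz^{-j}+z^{-n}F_R(z,S^1_{n+1},\dots,S^1_{n+N}).
\label{reduced}
\ee
In particular, every constraint (\ref{constraint}) with $n=0$ defines an
$N$-reduction, and every regular $N$-reduction is given by such a constraint,
with a unique $R$ of degree $N$.
\label{constr}
\end{theorem}
\Proof
Both $z^nS^1$ and $h_R(z,\psi)$ are wave functions vanishing at the origin. By
(\ref{theta}), the constraint says that their residues coincide. By Lemma
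\ref{sym} their negative parts then coincide, and Lemma \ref{normal} gives
(\ref{reduced}).

Conversely, by Lemma \ref{normal}, relation (\ref{reduced}) implies that
$z^nS^1=h_R(z,\psi)$ with $\psi$ plus. This $\psi$ is a function of $z$ and
$S^1$, so it is a wave function. Taking residues, we get (\ref{constraint}).
The last assertion follows from Proposition \ref{class}.
\QED

When $R$ does not depend on $s$, the series $F_R$ is a proper fraction with
denominator $R$. This is the situation of Propositions 5 and 6 of \cite{BK}.

For simple poles the constraint can be written exactly as in the rational case,
provided that the spectral parameter is allowed to depend on the wave function
itself:
\be
\zeta_i(\sigma_i)\,\partial^a_n\sigma_i
=\partial^a_{n+1}\sigma_i+\{\partial^a_n\Theta,\sigma_i\},
\qquad a=1,2,\quad n\geqslant0 .
\label{nlwave}
\ee

\begin{theorem}
Let $\sigma_1,\dots,\sigma_N\in\cO$ vanish at the origin, and let the numbers
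$\zeta_i(0)$ be distinct. If $\sigma_i$ satisfies (\ref{nlwave}), then it is a
symmetry. Equations (\ref{nlwave}) together with the constraint
$$
\Theta_y=-\sum_{i=1}^N\sigma_i
$$
are equivalent to
$$
S^1=S^1_++\sum_{i=1}^N\int_0^{\sigma_i}\frac{ds}{z-\zeta_i(s)} .
$$
\end{theorem}
\Proof
The coefficient of $z^{-k}$ in the $i$-th integral is
$c_{ik}=\int_0^{\sigma_i}\zeta_i(s)^{k-1}ds$, so $c_{i1}=\sigma_i$. Fix $a,n$,
and let $E_i$ be the left-hand side of (\ref{nlwave}) minus the right-hand
side. Then
$$
\partial^a_nc_{i,k+1}-\partial^a_{n+1}c_{ik}-\{\partial^a_n\Theta,c_{ik}\}
=\zeta_i(\sigma_i)^{k-1}E_i .
$$
If (\ref{nlwave}) holds, the sequence $c_{i1},c_{i2},\dots$ satisfies
(\ref{rec}), and $\sigma_i$ is a symmetry by Lemma \ref{sym}. The constraint
says that $S^1_1=\sum_ic_{i1}$, so by the same lemma $S^1_k=\sum_ic_{ik}$ for
all $k$.

Conversely, let $S^1_k=\sum_ic_{ik}$ for all $k$. The case $k=1$ is the
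constraint. The recursion (\ref{rec}) for $S^1$ gives
$\sum_i\zeta_i(\sigma_i)^{k-1}E_i=0$, $k=1,\dots,N$. The Vandermonde
determinant of this system is invertible in $\cO$, so all $E_i$ vanish.
\QED

\end{document}
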